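# Fluctuation-induced quantum criticality of imbalanced fermionic superfluids in two dimensions: a controlled limit and its non-Fermi liquid exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pair fluctuations have been proposed to make the onset of superfluidity in two-dimensional imbalanced Fermi mixtures continuous, and to spoil Fermi liquid behavior there. We derive both effects in a controlled limit. In a purely fermionic model with contact attraction, we find a line of quantum critical points between a normal mixture and a Sarma-Liu-Wilczek superfluid with two Fermi surfaces, although mean-field theory predicts a finite jump. The line ends at a quantum tricritical point. On the critical line the fermion damping scales as $T^{3/2}$, with an explicit logarithmic correction and an amplitude fixed by a Ward identity. At the tricritical point, heating creates a superfluid with pair density proportional to $T^{3/4}$, and the damping is linear in $T$.

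## I. Introduction

A quasiparticle of a Landau Fermi liquid decays at a rate of order $T^2$, up to a logarithm in two dimensions. Near a quantum critical point (QCP), scattering off the soft order parameter can make it decay much faster [1]. In magnetic and nematic metals the order parameter connects points on the Fermi surface. Much less is known when it cannot do so.

Imbalanced atomic Fermi gases pose this problem in a simple form. Their Hamiltonian is

$$
H_0=\sum_{\mathbf k,\sigma=\uparrow,\downarrow}\xi_{\mathbf k\sigma}c^\dagger_{\mathbf k\sigma}c_{\mathbf k\sigma}
+g\int d^2x\,\psi^\dagger_\uparrow\psi^\dagger_\downarrow\psi_\downarrow\psi_\uparrow , \tag{1}
$$

with $\xi_{\mathbf k\sigma}=k^2/2m_\sigma-\mu_\sigma$. The attraction $g<0$ is specified by the two-body binding energy $E_b$. A uniform pairing field $\Delta$ gives the quasiparticle energies

$$
E_\pm=\pm\tfrac12(\xi_\uparrow-\xi_\downarrow)+\sqrt{\tfrac14(\xi_\uparrow+\xi_\downarrow)^2+\Delta^2}. \tag{2}
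$$

If the Fermi surfaces are mismatched and $\Delta$ is small, one branch is negative on an annulus. This Sarma-Liu-Wilczek (SLW) superfluid has two gapless Fermi surfaces [2,3].

In two-dimensional mean-field theory, Eq. (1) has no stable SLW state [4] and no QCP for uniform pairing [5]. Strack and Jakubczyk [6] argued that fluctuations change this. They solved a truncated flow equation with chosen gradient coefficients and found a continuous transition, which turned first order beyond a tricritical point. They also suggested that exchange of two critical Cooper pairs gives anomalous quasiparticle lifetimes. Their calculation had no small parameter and did not determine a lifetime exponent.

Later work left these questions open. Flow equations in three dimensions found that fluctuations can instead favor a first-order transition [7], and Landau damping was suspected of destroying the QCP [8]. At weak coupling the leading instability is at finite momentum [9], and the theory of the resulting non-Fermi liquid has been developed for that case [10,11]. Stable SLW states have been obtained from momentum-dependent or multiband interactions [12,13], but there they are already stable in mean-field theory.

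We draw on work on Bose-Fermi mixtures. Powell *et al.* [14] and Yang [15] showed that the $z=2$ condensation fixed point survives coupling to a Fermi surface. The particle-hole symmetric case $z=1$ is different [15,16]. The logarithmic weakening of two-dimensional interactions is classic [17,18], and its consequences for the stability of mixtures have been studied [19,20]. We claim neither of these ingredients as new.

## II. Key results

**Continuous transition.** In Sec. III we couple the $\downarrow$ atoms of Eq. (1) weakly to a noninteracting third level and expand in $1/L$, where $L=\ln(E_b/E_F)$. Mean-field theory predicts a finite jump of the pair density. With fluctuations, the normal state with two Fermi surfaces passes continuously into an SLW superfluid. For a sufficiently light third level, the critical line ends at a quantum tricritical point. Without the third level, the transition of Eq. (1) itself is continuous, with one Fermi surface.

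**Damping at the QCP.** Section IV treats any clean, isotropic transition of this kind without particle-hole symmetry, at any microscopic coupling. Let $M$ be the pair mass, $-r$ the energy of a pair at rest, and $\nu_\sigma=1-\partial r/\partial\mu_\sigma$. Let $k_\sigma$, $m_\sigma^*$ and $E_{F\sigma}=k_\sigma^2/2m_\sigma^*$ describe the Fermi surfaces. At $r=0$ the half width $\Gamma_\sigma=-\mathrm{Im}\,\Sigma_\sigma$ obeys

$$
\Gamma_\sigma\simeq\frac{\pi^2}{4}\,\nu_\sigma^2\Big(\frac{M}{m_\sigma^*}\Big)^{3/2}\frac{T^{3/2}}{\sqrt{E_{F\sigma}}}\sqrt{\frac{\ell}{\ln\ell}},\qquad \ell=\ln\frac{E_*}{T}, \tag{3}
$$

as $T\to0$, where $E_*$ is set by the pair-pair interaction.

**Damping at the tricritical point.** Let $w>0$ be the three-pair coupling. The system is superfluid at small $T>0$, with

$$
n\simeq\sqrt{\frac{2b}{w}}\;T^{3/4},\qquad
\Gamma_\sigma\simeq\frac{2\pi^2\nu_\sigma^2}{m_\sigma^*k_\sigma}\sqrt{\frac Mw}\;T,\qquad
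b=\zeta(\tfrac32)\sqrt{\frac{\pi M}{8}}\sum_\sigma\frac{\nu_\sigma^2}{k_\sigma}. \tag{4}
$$

Here $n$ is the pair density.

| Regime | Leading damping |
|---|---|
| $T=0$, normal side and QCP | Fermi liquid |
| $T=0$, superfluid, $\omega\gg r$ | $n\,\omega^{1/2}$ |
| $T>0$, above the QCP | $T^{3/2}\sqrt{\ell/\ln\ell}$ |
| $T>0$, above the tricritical point | $T$ |

To our knowledge, the controlled fluctuation-induced transition with two Fermi surfaces and Eqs. (3) and (4) are new. The derivations are asymptotic expansions at the usual level of many-body theory, not mathematical proofs.

We differ from Ref. [6] on two points. Our transition occurs for tightly bound pairs, and we do not confirm a uniform QCP in the weak-coupling regime. Also, the zero-temperature singularity proposed there turns out to be absent, so the anomalous damping needs thermal or condensed pairs.

We neglect $p$-wave pairing within one Fermi surface, which sets in at exponentially low temperature. Appendix B shows that the critical modes do not enhance it above the critical or tricritical point.

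## III. Flow to criticality

We take $m_\uparrow=m_\downarrow=m$ and add a level of mass $m_3$:

$$
H=H_0+\sum_{\mathbf k}\Big[\xi_{\mathbf k3}\,c^\dagger_{\mathbf k3}c_{\mathbf k3}+t\,\big(c^\dagger_{\mathbf k3}c_{\mathbf k\downarrow}+\text{h.c.}\big)\Big]. \tag{5}
$$

This describes a Rabi-coupled hyperfine state (compare Ref. [21]) or a second layer. There are still exactly two conserved numbers, $N_\uparrow$ and $N_\downarrow+N_3$.

We choose $\mu_\uparrow\equiv E_F$ and $\mu_3$ positive and comparable, with $k_\uparrow>k_3$. We choose $\mu_\downarrow\approx-E_b$, so that $\downarrow$ atoms occur only inside dimers. The dimer chemical potential is $\mu_B=\mu_\uparrow+\mu_\downarrow+E_b$. All mass and momentum ratios stay fixed as $L\to\infty$.

We use the following established properties of Eq. (1) at equal masses. There is no trimer, the atom-dimer and dimer-dimer scattering lengths are of the order of the dimer size, and the dimer gas is not self-bound [22–25].

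Well below $E_b$, the model then reduces to

$$
H_{\rm eff}=\sum_{\mathbf k,\sigma=\uparrow,3}\xi_{\mathbf k\sigma}c^\dagger_{\mathbf k\sigma}c_{\mathbf k\sigma}
+\int d^2x\Big[\phi^\dagger\Big(-\frac{\nabla^2}{2M}-\mu_B\Big)\phi+\frac{u_0}{2}\phi^\dagger\phi^\dagger\phi\phi
+\lambda\,\phi^\dagger\phi\,\psi^\dagger_\uparrow\psi_\uparrow+G\big(\phi^\dagger\psi_3\psi_\uparrow+\text{h.c.}\big)\Big], \tag{6}
$$

with $M=2m$ and $G^2=4\pi t^2/mE_b$ (Appendix A). Omitted terms are smaller by powers of $E_F/E_b$. We define

$$
m_r=\frac{mm_3}{m+m_3},\qquad \eta=\frac{m_rG^2}{E_F},
$$

and take either $t=0$ or $\eta$ of order $L^{-1/2}$.

A uniform field $|\phi|^2=n$ has the potential

$$
U(n)=-\mu_Bn+\tfrac12u_0n^2+\Omega_F\big(\mu_\uparrow-\lambda n,\ \mu_3;\ \Delta=G\sqrt n\big), \tag{7}
$$

where $\Omega_F$ is the grand potential of the $\uparrow$ and $3$ fermions in the pairing field $\Delta$. Put $r=-U'(0)$ and $W(n)=U(n)-U(0)+rn$. The transition is continuous if $W(n)>0$ for all $n>0$.

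### Mean-field theory

The saddle point of Eq. (5) has the form (7) with $u_0=\lambda=4\pi/m$ (Appendix A). Up to terms that vanish with $\eta$, and with $x_+=\max(x,0)$,

$$
U=-\mu_Bn+\frac{2\pi n^2}{m}-\frac{m}{4\pi}\Big(\mu_\uparrow-\frac{4\pi n}{m}\Big)_+^2+\text{const}.
$$

This function is concave for $n<m\mu_\uparrow/4\pi$. Its minima at $n=0$ and $n=m\mu_B/4\pi$ become degenerate at $\mu_B=\sqrt2\,\mu_\uparrow$. Mean-field theory therefore predicts a jump from $n=0$ to $n=n_\uparrow/\sqrt2$, where $n_\uparrow=m\mu_\uparrow/2\pi$.

### Fluctuations above the Fermi energy

At energies $E_F\ll E\ll E_b$, only two-body ladders renormalize the couplings. With $l=\ln(E_b/E)$ and the atom-dimer reduced mass $2m/3$,

$$
\frac{du_0}{dl}=-\frac{M}{4\pi}u_0^2,\qquad \frac{d\lambda}{dl}=-\frac{m}{3\pi}\lambda^2 .
$$

At the Fermi energy this gives

$$
u_0=\frac{2\pi}{mL},\qquad \lambda=\frac{3\pi}{mL}, \tag{8}
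$$

with relative corrections $O(1/L)$. The conversion $G$ affects this flow only through powers of $m_rG^2/E$.

The direct repulsion is now of order $1/L$, while the attraction induced by $\lambda$ is of order $1/L^2$. For $t=0$, Eq. (7) gives

$$
W(n)\ge\frac12\Big(u_0-\frac{m\lambda^2}{2\pi}\Big)n^2=\frac{\pi}{mL}\Big(1-\frac{9}{4L}\Big)n^2>0 . \tag{9}
$$

The mean-field jump has disappeared.

### Two Fermi surfaces

For $t\neq0$, Eq. (7) with the couplings (8) is the leading term of a controlled expansion. To see this, set $m=E_F=1$ and rescale $\phi=\eta^{-1/2}\varphi$. The fermion determinant and the quartic term become functionals of $\varphi$ of order one, and the propagator of $\varphi$ is $O(\eta)$. Each remaining boson loop costs a factor $\eta$, as at a narrow resonance [26].

Nonuniform pairing does not compete. A modulation with wave vector $q$ costs $q^2/2M$ per pair, and the fermions change this cost only by a relative amount $O(\eta)$.

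Define

$$
\Delta_c=\frac{k_\uparrow^2-k_3^2}{4\sqrt{mm_3}},\qquad
c=\frac{4\Delta_c^2}{(\mu_\uparrow+\mu_3)^2},\qquad
s=\frac{m_rG^4(2+c)}{8\pi\Delta_c^2u_0},\qquad x=\frac{G^2n}{\Delta_c^2}. \tag{10}
$$

The spectrum has two Fermi surfaces for $x<1$. The parameter $s$ is of order one and is tuned by $t$. Appendix A gives, up to relative corrections $O(\eta)$,

$$
W'(n)=\frac{m_rG^2}{2\pi}\Big[\Big(\frac1s-1\Big)\frac{2+c}{4}\,x+P(x)+R(cx)\Big], \tag{11}
$$

where

$$
P(x)=\frac x2+2\ln\Big|\frac{1+\sqrt{1-x}}{2}\Big|,\qquad R(z)=\frac z4-\ln\frac{1+\sqrt{1+z}}{2}.
$$

Expanding $W=un^2/2+wn^3/6+\dots$, we obtain

$$
u=u_0(1-s),\qquad w=\frac{3m_rG^6(c^2-2)}{32\pi\Delta_c^4}. \tag{12}
$$

A local expansion cannot exclude a distant minimum. We therefore show in Appendix A that the bracket in Eq. (11) is positive for **all** $x>0$ in two cases:

- $s\le1/3$ and any $c$. This includes equal masses, $m_3=m$.
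- $s\le1$ and $c\ge8$. Since $c\to m/m_3$ as $k_3\to0$, this is available for $m>8m_3$.

In both cases $n$ grows continuously from zero. Then $x<1$ near the transition, so the ordered state is an SLW superfluid. In the second case the critical line ends at a tricritical point $s=1+O(\eta)$ with $w>0$. For larger $s$ we have $u<0$, and the transition is first order.

### Fluctuations below the Fermi energy

The loop expansion still contains infrared logarithms as $n\to0$. One might let $u_0$ continue to flow to zero while holding the induced attraction fixed. That would make every transition weakly first order, but it is incorrect.

After the fermions are integrated out, the pair-pair vertex at small transfer is

$$
V(q,\Omega)=u+\gamma\frac{|\Omega|}{q}+O(q^2). \tag{13}
$$

The Landau damping coefficient $\gamma$ is given in Sec. IV. Inside a boson loop $\Omega\sim q^2/2M$, so $V$ tends to the *total* static coupling $u$. It is this sum that enters the ladder:

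$$
u(E)=\frac{4\pi}{M\ln(E_*/E)},\qquad E_*=E_F\,e^{4\pi/Mu}. \tag{14}
$$

A positive $u$ stays positive.

We can check this directly. With $\epsilon_q=q^2/2M$ and $\int_q=\int d^2q/(2\pi)^2$, Gaussian fluctuations of density and phase give

$$
\chi^{-1}(q,i\Omega)=U''+\gamma\frac{|\Omega|}{q}+\frac{\Omega^2+\epsilon_q^2}{2n\epsilon_q},\qquad
F=U+\frac T2\sum_\Omega\int_q\ln\big(2n\epsilon_q\chi^{-1}\big). \tag{15}
$$

Here $\chi$ is the pair density response. At $T=0$ the leading nonanalytic terms of $F$ are (Appendix C)

$$
\frac{M}{8\pi}(un)^2\ln\frac{un}{E_F}+\frac{\gamma\sqrt M}{3\pi}\,u^{3/2}n^{5/2}. \tag{16}
$$

The first term is the expansion of Eq. (14). The second is positive and negligible against $un^2$ as $n\to0$. Landau damping therefore does not make this transition first order, and

$$
n\simeq\frac{Mr}{4\pi}\ln\frac{E_*}{r}\qquad(r\to0^+). \tag{17}
$$

## IV. Non-Fermi liquid mechanism

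We now drop the expansion in $1/L$. We assume only an isotropic Fermi liquid with unequal Fermi momenta, and a continuous transition at which a pair pole of mass $M>0$ reaches zero energy at $q=0$. The index $\sigma$ labels the Fermi surfaces and the corresponding conserved charges.

A soft pair cannot decay into two fermions on these surfaces, because their momenta cannot cancel. It couples to them through its density $\rho=|\phi|^2$:

$$
S=S_{\rm FL}+\int d\tau\,d^2x\Big[\phi^*\Big(\partial_\tau-\frac{\nabla^2}{2M}-r\Big)\phi+\frac u2\rho^2+\frac w6\rho^3+\rho\sum_\sigma A_\sigma\,\delta n_\sigma\Big]. \tag{18}
$$

The field is normalized to unit residue. Static fermion loops are already included in $u$, $w$ and $A_\sigma$.

### Ward identity

For $\Omega\sim q^2/2M\ll v_\sigma q$, the vertex $A_\sigma$ is the statically screened forward amplitude. Thermodynamics fixes it, by an argument familiar from dilute mixtures [27].

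Let $E_B(n_\uparrow,n_\downarrow)$ be the energy of a pair at rest, so that $r=\mu_\uparrow+\mu_\downarrow-E_B$. A slowly varying density $\delta\rho$ exerts the potential $(\partial E_B/\partial n_\sigma)\,\delta\rho$ on species $\sigma$. The fermion densities respond by

$$
\delta n_\sigma=-\sum_{\sigma'}\frac{\partial n_\sigma}{\partial\mu_{\sigma'}}\frac{\partial E_B}{\partial n_{\sigma'}}\,\delta\rho=-\frac{\partial E_B}{\partial\mu_\sigma}\,\delta\rho ,
$$

where we used the symmetry of $\partial n_\sigma/\partial\mu_{\sigma'}$. In terms of the screened potential, the same response is $-N_\sigma A_\sigma\delta\rho$ with $N_\sigma=m_\sigma^*/2\pi$. Hence

$$
N_\sigma A_\sigma=1-\frac{\partial r}{\partial\mu_\sigma}=\nu_\sigma,\qquad
\gamma=\sum_\sigma\frac{N_\sigma A_\sigma^2}{v_\sigma}=2\pi\sum_\sigma\frac{\nu_\sigma^2}{k_\sigma}. \tag{19}
$$

In the model of Sec. III, the level shifts in Eq. (2) give, to leading order,

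$$
\nu_3=-\frac{mm_3G^2}{\pi(k_\uparrow^2-k_3^2)},\qquad \nu_\uparrow=\frac{3}{2L}-\nu_3 .
$$

Both are nonzero.

### Self-energy

Let $\varepsilon$ be the largest of $T$, $|\omega|$ and $|r|$. For $u>0$, single exchange of $\chi$ gives a self-energy of order $\varepsilon^{3/2}$. All other diagrams contribute $O(\varepsilon^2)$ to the damping, up to logarithms (Appendix B). This counting does not require $A_\sigma$ to be small.

Integrating over the momentum normal to the Fermi surface gives

$$
\Sigma_\sigma(i\omega)=-\frac{iA_\sigma^2}{4\pi v_\sigma}\,T\sum_\Omega\mathrm{sgn}(\omega+\Omega)\int_{-\infty}^{\infty}dq\,\chi(|q|,i\Omega).
$$

On the real axis, with Bose and Fermi functions $n_B$ and $n_F$, this becomes

$$
\Gamma_\sigma(\omega)=\frac{1}{M\sqrt{2ME_\sigma}}\int d\Omega\,\big[n_B(\Omega)+n_F(\Omega+\omega)\big]\int_{-\infty}^\infty dq\,\mathrm{Im}\,\chi(|q|,\Omega), \tag{20}
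$$

where

$$
E_\sigma=\frac{E_{F\sigma}}{\nu_\sigma^4}\Big(\frac{m_\sigma^*}{M}\Big)^3 .
$$

At this order $\chi$ is the response of the dilute Bose gas with the coupling (14). Thus $\Gamma_\sigma\sqrt{E_\sigma}/T^{3/2}$ is a universal function of $\omega/T$, $r/T$ and $\ell$.

When the spectral weight of $\chi$ lies at $|\Omega|\ll T$, we can set $n_B\simeq T/\Omega$ and use the Kramers-Kronig relation. This gives the quasistatic form known from other critical metals [28]:

$$
\Gamma_\sigma=\frac{A_\sigma^2T}{4\pi v_\sigma}\int_{-\infty}^\infty dq\,\chi(|q|,0). \tag{21}
$$

### Zero temperature

For $r\le0$ the boson ground state is empty and $\chi$ vanishes. There is no anomalous damping.

The same holds for the propagator $D=(-i\Omega+\Omega^2+q^2)^{-1}$ of Ref. [6], where power counting suggested a logarithm. With $a_q=\sqrt{1/4+q^2}$,

$$
D=\frac1{2a_q}\Big[\frac1{-i\Omega+a_q-\frac12}+\frac1{i\Omega+a_q+\frac12}\Big].
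$$

In the two-Cooperon exchange, the product of the two soft poles integrates to zero, since both lie in one half plane. What remains is

$$
\int\frac{d\Omega}{2\pi}\int_qD(\mathbf q,\Omega)\,D(\mathbf q+\mathbf p,\Omega+p_0)
=\int_q\frac{a_q+a_{q+p}}{2a_qa_{q+p}\big[(a_q+a_{q+p})^2+p_0^2\big]} .
$$

Because $a_q\ge1/2$, this is analytic at small transfer. It equals $1/4\pi$ at $p=p_0=0$.

For $r>0$, the Bogoliubov response is $\mathrm{Im}\,\chi=\pi n(\epsilon_q/\omega_q)\,\delta(\Omega-\omega_q)$ for $\Omega>0$, with $\omega_q^2=\epsilon_q(\epsilon_q+2r)$. The integral in Eq. (20) reduces to $\int q\,dq/\sqrt{q^2+4Mr}$ over $\omega_q<|\omega|$, and

$$
\Gamma_\sigma(\omega)=\frac{2\pi n}{M\sqrt{E_\sigma}}\Big[\sqrt{r+\sqrt{r^2+\omega^2}}-\sqrt{2r}\Big]. \tag{22}
$$

Relative corrections are of order $1/\ln(E_*/r)$. The damping crosses over from $\omega^2$ to $|\omega|^{1/2}$ at $|\omega|\sim r$.

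### Above the quantum critical point

At $r=0$ and $T>0$ the pairs acquire a gap $\delta=2u(T)\,n_T$, where $n_T\simeq(MT/2\pi)\ln(T/\delta)$ is their thermal density [18,29]. Hence

$$
\delta=\frac{4T}{\ell}\ln\frac T\delta\simeq4T\,\frac{\ln\ell}{\ell}\ll T .
$$

The static response is dominated by the zero Matsubara frequency. With $\kappa^2=2M\delta$,

$$
\chi(q,0)=T\int_p\frac{4M^2}{(p^2+\kappa^2)\big[(\mathbf p+\mathbf q)^2+\kappa^2\big]} .
$$

Vertex corrections have relative size $u(T)MT/\delta\sim1/\ln\ell$. Taking $\mathbf q$ along $y$, the integrals over $q$ and $p_y$ factorize:

$$
\int_{-\infty}^\infty dq\,\chi(|q|,0)=M^2T\int\frac{dp_x}{p_x^2+\kappa^2}=\frac{\pi M^2T}{\kappa}.
$$

The weight lies at $\Omega\sim\delta\ll T$, so Eq. (21) applies and gives

$$
\Gamma_\sigma=\frac{\pi^2T^2}{2\sqrt{\delta E_\sigma}}\Big[1+O\Big(\frac1{\ln\ell}\Big)\Big]. \tag{23}
$$

Inserting $\delta$ yields Eq. (3). The rate exceeds the Fermi liquid rate by a factor that diverges as $T\to0$.

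### Above the tricritical point

Now let $u=r=0$ and $w>0$. The Landau damping term in Eq. (13) is then the leading interaction between pairs.

We expand Eq. (15) to first order in $\gamma$ and subtract the $T=0$ part, which is contained in $r$, $u$ and $w$. Anticipating $nU''\ll T$, we obtain

$$
\delta F=\gamma n\Big[T\sum_\Omega-\int\frac{d\Omega}{2\pi}\Big]\int_q\frac{|\Omega|}{q}\frac{\epsilon_q}{\Omega^2+\epsilon_q^2}=-b\,n\,T^{3/2}. \tag{24}
$$

Appendix C evaluates the coefficient $b$ quoted in Eq. (4). The shift is negative, so heating favors pairs. Minimizing $F=-bT^{3/2}n+wn^3/6$ gives

$$
n=\sqrt{2b/w}\;T^{3/4}.
$$

This solution is self-consistent. First, $nU''=wn^2\propto T^{3/2}\ll T$. Second, the retained terms of $F$ are of order $T^{9/4}$, while the leading omitted ones are smaller:

| Omitted term | Size | Order in $T$ |
|---|---|---|
| Thermal Bogoliubov modes | $MTwn^2\ln(T/wn^2)$ | $T^{5/2}\ln T$ |
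| Second order in $\gamma$ | $\gamma^2n^2T$ | $T^{5/2}$ |
| Regular fermionic terms | $nT^2$ | $T^{11/4}$ |

Third, the ratio of phase stiffness to temperature is $n/MT\propto T^{-1/4}$, which diverges. The state is therefore a superfluid with algebraic order, and its relative density fluctuations are small.

From Eq. (15) with $U''=wn$,

$$
\int_{-\infty}^\infty dq\,\chi(|q|,0)=\int_{-\infty}^\infty\frac{dq}{wn+q^2/4Mn}=2\pi\sqrt{\frac Mw}. \tag{25}
$$

The pair density drops out. The modes that dominate this integral have $q\propto n$ and $\Omega\propto n^2\ll T$, so Eq. (21) applies:

$$
\Gamma_\sigma=\frac{A_\sigma^2}{2v_\sigma}\sqrt{\frac Mw}\;T . \tag{26}
$$

With Eq. (19) this is Eq. (4). Relative corrections are $O(T^{1/4}\ln T)$, whatever the size of $\Gamma_\sigma/T$ (Appendix B). In the model of Sec. III, $\Gamma_\sigma/T$ is of order $L^{-1/4}$.

For $r\ne0$, replace $bT^{3/2}$ by $r+bT^{3/2}$. Equation (26) holds as long as this sum is small compared with $T$ and large compared with $T^2\ln^2T$. In particular, a normal ground state with small $r<0$ becomes superfluid on heating above $T\simeq(|r|/b)^{2/3}$.

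Reentrance caused by nonanalytic fermionic terms is known for itinerant ferromagnets [30]. Pair and density fluctuations near phase separation were studied in other settings in Refs. [31,32].

## V. Conclusion and outlook on experiments

Fluctuations can turn the first-order mean-field onset of imbalanced superfluidity into a continuous transition to an SLW state. We have shown this in a limit with a small parameter. The mechanism is specific to two dimensions: logarithmic screening reduces the pair repulsion by one power of $L$, and the attraction induced by atom-pair scattering by two.

The fermions at such a transition are anomalously damped. The rate scales as $T^{3/2}$ above the critical line, so quasiparticles survive. It becomes linear in $T$ above the tricritical end point.

Equation (1) with tightly bound dimers is the simplest experimental setting. There $\partial r/\partial\mu_\downarrow=1$, so $\nu_\uparrow=1+d\mu_\downarrow^c/d\mu_\uparrow$ follows from the slope of the phase boundary $\mu_\downarrow^c(\mu_\uparrow)$. A weak radio-frequency drive to a third state adds the second Fermi surface. The tricritical point needs a light third band, for example in a state-dependent lattice.

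Experimental values of $L$ are moderate, so the numbers in Sec. III are only a guide. The results of Sec. IV contain only measurable parameters. One prediction that is free of slowly converging logarithms is the ratio of the anomalous line widths on the two Fermi surfaces:

$$
\frac{\Gamma_\uparrow}{\Gamma_\downarrow}=\frac{\nu_\uparrow^2\,m_\downarrow^*k_\downarrow}{\nu_\downarrow^2\,m_\uparrow^*k_\uparrow}.
$$

These are single-particle widths, as measured by momentum-resolved spectroscopy. The scattering is at small angles, so transport rates need a separate calculation.

## Appendix A: From the fermions to the effective potential

**Saddle-point couplings.** Let $\Delta_0$ be the $\uparrow\downarrow$ pairing field and $\bar\mu=(\mu_B-E_b)/2$. With no quasiparticle states occupied, the two-dimensional BCS potential obeys

$$
\frac{\partial\Omega}{\partial\Delta_0^2}=\frac m{4\pi}\ln\frac{\sqrt{\bar\mu^2+\Delta_0^2}-\bar\mu}{E_b}\simeq\frac{m}{4\pi}\Big(-\frac{\mu_B}{E_b}+\frac{\Delta_0^2}{E_b^2}\Big).
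$$

Setting $\Delta_0^2=4\pi E_bn/m$ gives $\partial\Omega/\partial n=-\mu_B+4\pi n/m$. Thus $u_0=4\pi/m$.

Next we eliminate the $\downarrow$ level, at energy $E_b$, from the $3\times3$ Nambu matrix. This has three effects:

- It shifts $\xi_\uparrow$ by $\Delta_0^2/E_b$, so $\lambda=4\pi/m$.
- It pairs $\uparrow$ with $3$ with amplitude $t\Delta_0/E_b$, so $G^2=4\pi t^2/mE_b$.
- It shifts $\xi_3$ by a constant, which we absorb in $\mu_3$.

The value of $G$ is a two-body matrix element and holds beyond mean-field theory.

**Pairing potential.** Let $E=\xi_\uparrow+\xi_3$ and $\mu=(\mu_\uparrow+\mu_3)/2$. Then

$$
\Omega_F=\int_k\Big[\tfrac12E-\sqrt{\tfrac14E^2+\Delta^2}+\min(E_+,0)\Big].
$$

Substituting $E=2\Delta\sinh\theta$ gives

$$
E_+=\Delta\Big(\frac{m_r}{m}e^{\theta}+\frac{m_r}{m_3}e^{-\theta}\Big)-\frac{k_\uparrow^2-k_3^2}{2(m+m_3)} .
$$

For $\Delta<\Delta_c$, this is negative on an interval of $\theta$ of length $2\,\mathrm{arcosh}(\Delta_c/\Delta)$. The interval lies at $k>0$, because it does so as $\Delta\to0$ and $E_+(k=0)>0$ for all $\Delta$.

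With a cutoff $\Lambda$ on $E$, the variable $\theta$ runs from $-\mathrm{arsinh}(\mu/\Delta)$ to $\ln(\Lambda/\Delta)$. The derivative $\partial\Omega_F/\partial\Delta^2$ equals $-m_r/2\pi$ times the length of the range with $E_+>0$:

$$
\frac{\partial\Omega_F}{\partial\Delta^2}=\frac{m_r}{2\pi}\ln\frac{\big|\Delta_c+\sqrt{\Delta_c^2-\Delta^2}\big|^2}{\Lambda\big(\mu+\sqrt{\mu^2+\Delta^2}\big)} .
$$

The absolute value also covers $\Delta>\Delta_c$. The cutoff only shifts $\mu_B$. Subtracting the value at $\Delta=0$, multiplying by $G^2$ and adding $u_0n$ gives Eq. (11).

**Positivity.** For $x\le1$,

$$
P(x)=-\sum_{j\ge2}\binom{2j}{j}\frac{x^j}{j\,4^j}.
$$

For $x\ge1$, $P=x/2+\ln(x/4)$ is increasing. Therefore

$$
P(x)\ge-p\,\min(x,1)^2,\qquad p=2\ln2-\tfrac12<0.89 .
$$

With $y=\sqrt{1+z}$, we have $R(0)=0$ and

$$
\frac{R'(z)}{z}=\frac{y+2}{4y(y+1)^2},
$$

which is positive and decreasing. So $R$ increases and $R(z)/z^2$ decreases. This gives $R(cx)\ge R(c)\min(x,1)^2$.

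For $s\le1/3$, the linear term in the bracket of Eq. (11) is at least $x$. The bracket is then at least $(1-p)x$.

For $s\le1$ and $c\ge8$, we use $R(8)=2-\ln2>1.30$. The bracket is then at least $0.4\min(x,1)^2$.

**The terms containing $\lambda$.** For bounded $x$, the shift $\lambda n/E_F$ is $O(\eta)$. It moves the tricritical point and changes the bracket by $O(\eta)$. For large $x$, note that $\Omega_F$ increases when $\mu_\uparrow$ is lowered. These terms can thus reduce $W$ by at most $\lambda n_\uparrow n$, which is $O(\eta)$ relative to the bounds above.

## Appendix B: Higher-order diagrams

**Critical line.** Consider a self-energy diagram with $j$ vertices $A_\sigma$ on the open fermion line, joined by $j'$ connected correlators of $\rho$. At the $z=2$ fixed point, a correlator with $i$ legs scales as $\varepsilon^{2-i}$. The diagram has $j-j'$ loops and $j-1$ fermion propagators.

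The most singular region has tangential momenta of order $\varepsilon^{1/2}$ and normal momenta of order $\varepsilon$. There each loop measure is $\varepsilon^{5/2}$ and each propagator is $\varepsilon^{-1}$. The diagram scales as

$$
\varepsilon^{\frac52(j-j')+(2j'-j)-(j-1)}=\varepsilon^{1+(j-j')/2}.
$$

Letting a normal momentum grow to $\varepsilon^{1/2}$ enlarges the measure by $\varepsilon^{-1/2}$, but reduces at least one propagator by $\varepsilon^{1/2}$. No other region is therefore larger.

Each correlator has at least two legs. Only $j=2$, $j'=1$ gives $\varepsilon^{3/2}$, and all other diagrams are $O(\varepsilon^2)$ up to logarithms.

The dynamical part of a closed fermion loop with $i$ legs is at most $\varepsilon^{5/2-i}$. This is smaller than a marginal vertex by $\varepsilon^{1/2}$. Gradient corrections to $A_\sigma$ cost at least the same factor.

Finally, a fermion can emit a real pair and a hole of the other species if an extra particle-hole pair supplies the missing momentum. This process has four outgoing excitations, with phase space $\omega^3$ up to logarithms.

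**Tricritical point.** At nonzero Matsubara frequencies, $q\sim T^{1/2}$ and $\chi\sim n/T\sim T^{-1/4}$. The same counting shows that these modes contribute $O(T^{5/4})$ to $\Sigma$.

The static modes form a random potential $A_\sigma\delta\rho$. Its correlation length is $\xi\propto1/n\gg1/k_\sigma$, and it is Gaussian up to corrections of order $(MT/n)\ln T$. Over a path of length $X\gg\xi$ it multiplies the fermion propagator by

$$
\Big\langle e^{-i(A_\sigma/v_\sigma)\int_0^X\delta\rho\,dx}\Big\rangle
=\exp\Big[-\frac{A_\sigma^2X}{2v_\sigma^2}\,T\int\frac{dq}{2\pi}\,\chi(|q|,0)\Big]=e^{-\Gamma_\sigma X/v_\sigma}.
$$

This sums all orders in $A_\sigma$ and reproduces Eq. (21). The condition $X\gg\xi$ holds on the scale of the decay length, because $\Gamma_\sigma\xi/v_\sigma\propto T^{1/4}$.

**Pairing within one Fermi surface.** The dimensionless kernel is $(A_\sigma^2/4\pi^2v_\sigma)\int dq\,\chi(|q|,i\Omega)$. For $\Omega\ne0$ it vanishes as $T^{1/2}$ above the QCP, up to logarithms, and as $T^{1/4}$ above the tricritical point. The static forward part cancels against the self-energy in the gap equation.

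## Appendix C: Integrals

**Equation (16).** At $\gamma=0$ the fluctuation energy is $\frac12\int_q(\omega_q-\epsilon_q)$, with $\omega_q^2=\epsilon_q(\epsilon_q+2un)$. Its logarithmic part is $-\frac14(un)^2\int_q\epsilon_q^{-1}$, cut off at $\epsilon_q\sim un$ and at $E_F$. This gives the first term.

At first order in $\gamma$, the frequency integral gives

$$
-\frac{\gamma n}{4\pi^2}\int_0^\infty dq\;\epsilon_q\ln\Big(1+\frac{q_0^2}{q^2}\Big),\qquad q_0^2=4Mun,
$$

plus terms analytic in $n$. The second term of Eq. (16) follows from

$$
\int_0^\infty dq\,\Big[q^2\ln\Big(1+\frac{q_0^2}{q^2}\Big)-q_0^2\Big]=-\frac{\pi q_0^3}{3}.
$$

**Equation (24).** We use

$$
\int_0^\infty dq\,\frac{\epsilon_q}{\Omega^2+\epsilon_q^2}=\frac\pi2\sqrt{\frac{M}{|\Omega|}},\qquad
\Big[T\sum_\Omega-\int\frac{d\Omega}{2\pi}\Big]|\Omega|^{1/2}=2T\sqrt{2\pi T}\,\zeta(-\tfrac12).
$$

Since $\zeta(-\tfrac12)=-\zeta(\tfrac32)/4\pi$,

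$$
b=\frac{\gamma\,\zeta(\frac32)\sqrt{2\pi M}}{8\pi}.
$$

Inserting $\gamma$ from Eq. (19) gives the value in Eq. (4).
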